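\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}{\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On two-sided modular inequalities for plane projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

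\begin{abstract}
Let $X$ be the affine complement of a plane curve and $\rho$ a character of order $p^s$. We bound $\dim H^1(X;\CC_\rho)$ by a number $\lambda(\rho)$ obtained from a linear system over $\FF_p$. This number never exceeds the modular bounds of Papadima--Suciu and of Cogolludo-Agust\'in--M\u acinic, and it can be smaller than both by any amount. It also gives a lower bound. Outside an explicit finite set of characters, the twisted Betti number is $\lambda(\rho)$ or $\lambda(\rho)-1$, and the second case is characterized by a multiple fiber in a pencil. Examples show that neither the finite set nor the term $-1$ can be removed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cC=\cC_1\cup\dots\cup\cC_r\subset\PP^2$ be a reduced complex curve, with $\cC_i=\{F_i=0\}$ irreducible of degree $d_i$. Positive weights $m_1,\dots,m_r$ without common factor define a twisted Milnor fiber $\{F_1^{m_1}\cdots F_r^{m_r}=1\}$. The characteristic polynomial of the monodromy on its first homology is a \emph{twisted Alexander polynomial} of $\cC$, the classical one if all $m_i=1$. Let $X$ be the complement of $\cC$ and of a transversal line, and for a character $\rho$ of $\pi_1(X)$ put
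$$b(\rho):=\dim_\CC H^1(X;\CC_\rho).$$
If $\xi\neq1$ and $\xi^{\sum m_id_i}=1$, the multiplicity of $\xi$ as a root is $b(\rho)$, where $\rho$ sends a meridian of $\cC_i$ to $\xi^{m_i}$.

Suppose that $\xi$ has prime power order $p^s$, and let $\w\in H^1(X;\FF_p)$ have coordinates $m_i$. Papadima and Suciu \cite[Theorem C]{PS} proved that $b(\rho)$ is at most the first Betti number $\beta_X(\w)$ of the Aomoto complex $(H^*(X;\FF_p),\cdot\cup\w)$. Cogolludo-Agust\'in and M\u acinic \cite[Theorem 11]{CM} bounded $b(\rho)$ by the first Betti number $\beta_W(\w)$ of a Combinatorial Aomoto complex, built from the weak combinatorial type $W$ of $\cC$. These \emph{modular inequalities} do not depend on $s$, and they have no converse.

The aim of this paper is a stronger modular inequality that does have a converse. In \S\ref{sec:def} we define a number $\lambda(\rho)$ by imposing linear conditions along the divisor where $\rho$ ramifies. Our main result, Theorem~\ref{thm:main}, has two parts. For every curve and every character of prime power order,
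$$b(\rho)\le\lambda(\rho)\le\beta_X(\w)\le\beta_W(\w).$$
Moreover, outside a finite set of characters,
$$b(\rho)=\lambda(\rho)-\varepsilon(\rho),\qquad \varepsilon(\rho)\in\{0,1\}.$$
The finite set serves all primes at once and is read off the combinatorial type. The term $\varepsilon(\rho)$ records a fiber of multiplicity divisible by $p$ in a pencil determined by $\rho$. Nothing is assumed about singularities, genera or weights. In particular, for all but finitely many $p$ the new inequality is an equality for all characters of $p$-power order.

The upper bound is established in \S\ref{sec:upper} and the converse in \S\ref{sec:lower}. In \S\ref{sec:app} we show that $\beta_X-\lambda$ is unbounded for every prime power, already for the classical weights. We also recover the exact multiplicities in the two examples of strict inequality discussed in \cite{CM}.

One would like equality for all characters. In \S\ref{sec:strict} we show that no formula in the data defining $\lambda$ can achieve this, even outside a finite set: two curves of degree $21$ share these data and have different $b(\rho)$ for infinitely many $\rho$. We also show that the lower bound can fail on the finite set, where we claim only the upper bound.

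Several ingredients come from earlier work. For characters of order two, Ishibashi, Sugawara and Yoshinaga \cite{ISY} relate the defect of the Papadima--Suciu inequality to torsion in homology. Our conditions on meridians are in the spirit of Beauville's even sets of nodes \cite{Be}, and those on cycles use linking numbers as in \cite{AFG}. The use of an intersection matrix in Lemma~\ref{lem:local} follows Artal \cite{A}. Proposition~\ref{prop:hodge} is a form of Nori's weak Lefschetz theorem \cite{N}. For Milnor fibers of line arrangements, its conclusion $b(\rho)=0$ is due to Xie, Yu and Zheng \cite[Theorem 1.5]{XYZ}. Finally, pencils are known to account for $b(\rho)$ apart from finitely many characters \cite{Ar,D,ACM}. Proposition~\ref{prop:pencil} is an effective version of this fact, which we prove directly. Our contribution is the bound $\lambda$, its converse, and the examples showing their sharpness.

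\section{Preliminaries}

Write $X=\PP^2\setminus(\cC_0\cup\cC)$, where $\cC_0=\{F_0=0\}$ is the transversal line. The group $H_1(X;\ZZ)$ is free on meridians $\mu_1,\dots,\mu_r$, with dual basis $\sigma_i=\frac1{2\pi\sqrt{-1}}d\log(F_i/F_0^{d_i})$. The character $\rho$ is always non-trivial and of finite order. It has \emph{full support} if $\rho(\mu_i)\ne1$ for $i=1,\dots,r$. If its order is $p^s$, we fix a primitive $p^s$-th root of unity $\xi$, write $\rho(\mu_i)=\xi^{m_i}$, and put $\w=\sum m_i\sigma_i\in H^1(X;\FF_p)$. Then $\w\neq0$. For standard facts on surfaces, such as the Hodge index theorem and Zariski's lemma on fibers, see \cite{BHPV}.

\subsection{Cocycles and affine actions}
A \emph{cocycle} is a map $c:\pi_1(X)\to\CC$ with $c(xy)=c(x)+\rho(x)c(y)$. Equivalently, $v\mapsto\rho(x)v+c(x)$ is an action on $\CC$. The cocycle is a coboundary exactly when this action has a fixed point. Since $\rho\neq1$, the space of cocycles has dimension $b(\rho)+1$. For $x\in\ker\rho$, the condition $c(x)=0$ says that $x$ acts trivially, so it depends only on the conjugacy class of $x$.

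\subsection{Aomoto complexes}
Let $\cC^\circ=\cC\setminus(\Sing\cC\cup\cC_0)$. The normal circles along a loop $\gamma$ in $\cC^\circ$ form a torus mapped into $X$. Its fundamental group is generated by a meridian $\mu$ and a push-off $\gamma'$ of $\gamma$.

\begin{lemma}\label{lem:tori}
Two classes $g,g'\in H^1(X;\FF_p)$ satisfy $g\cup g'=0$ if and only if
\begin{equation}\label{eq:tori}
g(\mu)g'(\gamma')-g(\gamma')g'(\mu)=0
\end{equation}
for every loop $\gamma$ in $\cC^\circ$.
\end{lemma}

\begin{proof}
Put $M=X\cup\cC^\circ$. This is $\CC^2$ minus a finite set, so $H_2(M)=0$. Hence the boundary map $H_1(\cC^\circ)\cong H_3(M,X)\to H_2(X)$ is onto, that is, the tori generate $H_2(X)$. As $H_1(X)$ is free, $H^2(X;\FF_p)=\Hom(H_2(X),\FF_p)$. The left side of \eqref{eq:tori} is, up to sign, the value of $g\cup g'$ on the torus.
\end{proof}

Write $g=\sum g_i\sigma_i$ and $g'=\sum g'_i\sigma_i$. Let $\gamma$ be a small loop on a branch $\delta$ of $\cC_i$ around a singular point $P$, or around a point of $\cC_0$. Then \eqref{eq:tori} reads, respectively,
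\begin{equation}\label{eq:comb}
\sum_{j\ne i}(\delta\cdot\cC_j)_P\,(g_ig'_j-g_jg'_i)=0,\qquad \sum_j d_j(g_ig'_j-g_jg'_i)=0.
\end{equation}
These equations express that the product of $g$ and $g'$ vanishes in the algebra $A^*_W$ of \cite[\S3.2]{CM}. Thus $\beta_W(\w)+1$ is the dimension of the solution space of \eqref{eq:comb} for $g'=\w$, and
\begin{equation}\label{eq:XW}
\beta_X(\w)\le\beta_W(\w).
\end{equation}

\begin{remark}
Equality in \eqref{eq:XW} is asserted in \cite[Theorem 7]{CM}. It holds if all components are rational, since the small loops then generate $H_1(\cC^\circ)$. Proposition~\ref{prop:gap} shows that it can fail otherwise, and we do not use it. The inequality \cite[Theorem 11]{CM} is not affected.
\end{remark}

\section{The linear system of a character}\label{sec:def}

\subsection{The ramification divisor}
Let $S\to\PP^2$ be the minimal sequence of blow-ups after which the reduced total transform $\Sigma$ of $\cC_0\cup\cC$ has only nodes. In particular, nodes of $\cC$ are not blown up. We have $X=S\setminus\Sigma$. Each irreducible component $E$ of $\Sigma$ has a meridian $\mu_E$, and $\sigma_i(\mu_E)$ is the order of $F_i/F_0^{d_i}$ along $E$.

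The \emph{ramification divisor} $D$ of $\rho$ is the union of the $E$ with $\rho(\mu_E)\neq1$. Put $U=S\setminus D$. Then $\rho$ factors through
\begin{equation}\label{eq:HU}
H_1(U;\ZZ)=H_1(X;\ZZ)/\langle\mu_E: E\not\subset D\rangle.
\end{equation}
Let $D_a$ denote the connected components of $D$, let $T_a$ be a small regular neighborhood of $D_a$ in $(S,\Sigma)$, and put $V_a=T_a\cap X$. Let $\Sigma_0$ be the union of the irreducible components of $\Sigma$ disjoint from $D$. Let $\Sigma_-$ be the union of those connected components of $\Sigma_0$ whose intersection matrix is negative definite.

\begin{definition}
The character $\rho$ is \emph{rigid} if the intersection matrix of $D$ is negative semidefinite and $H_1(U;\ZZ)$ is finite. It is \emph{obstructed} if there are a class $\theta\in H^1(U;\ZZ)$, an index $a$ with $\theta|_{V_a}\neq0$, and a loop $x$ in $V_a$ such that $\theta(x)=0$ and $\rho(x)\neq1$.
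\end{definition}

\begin{lemma}\label{lem:finite}
A curve has finitely many rigid characters, and its combinatorial type determines them. The order of each divides a non-zero $r\times r$ minor of the matrix $(\sigma_i(\mu_E))_{i,E}$.
\end{lemma}

\begin{proof}
There are finitely many choices of $D$, and a rigid character factors through the finite group \eqref{eq:HU}. The order of this group divides each maximal minor of its presentation matrix, and one of these minors is non-zero.
\end{proof}

\subsection{The number $\lambda(\rho)$}

\begin{definition}\label{def:lambda}
Let $\rho$ have order $p^s$. Denote by $R(\rho)$ the space of all $g\in H^1(X;\FF_p)$ such that
\begin{enumerate}
\item[(R1)] $g\cup\w=0$;
\item[(R2)] $g(x)=0$ for every loop $x$ that lies in some $V_a$ and has $\rho(x)=1$;
\item[(R3)] $g(\mu_E)=0$ for every $E\subset\Sigma_-$.
\end{enumerate}
This space contains $\w$. We set $\lambda(\rho)=0$ if $\rho$ is obstructed, and $\lambda(\rho)=\dim R(\rho)-1$ otherwise.
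\end{definition}

The group $H_1(V_a)$ is generated by the meridians of the components of $\Sigma$ that meet $D_a$ and by push-offs of a basis of $H_1(D_a)$. So $\lambda(\rho)$ is computed by linear algebra from finitely many multiplicities and linking numbers.

\begin{remark}\label{rem:full}
Suppose that $\rho$ has full support. Then $\Sigma_0$ consists of exceptional curves, so $\Sigma_-=\Sigma_0$, and (R2) and (R3) force $g$ to extend to $U$. By (R2), $g$ and $\w$ factor on $V_a$ through the same cyclic group, so they are linearly dependent there. Each torus of Lemma~\ref{lem:tori} lies in some $V_a$, and hence (R1) is automatic. Thus $\lambda(\rho)$ depends only on the group \eqref{eq:HU}, its character $\rho$, and the \emph{linking maps} $H_1(T_a\setminus D_a)\to H_1(U)$.
\end{remark}

\section{Modular inequalities: upper bounds}\label{sec:upper}

\begin{lemma}\label{lem:local}
Let $\rho$ have any finite order and let $c$ be a cocycle.
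\begin{enumerate}
\item The affine action of $\pi_1(V_a)$ has a fixed point. In particular, $c(x)=0$ for every loop $x$ in $V_a$ with $\rho(x)=1$.
\item One has $c(\mu_E)=0$ for every $E\subset\Sigma_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j:X\to S$ be the inclusion. Near a point of $D$, the space $X$ is a product in which one factor is a punctured disc with non-trivial monodromy. By the K\"unneth formula, $Rj_*\CC_\rho$ has zero stalks on $D$. Therefore $H^*(V_a;\CC_\rho)=H^*(D_a;Rj_*\CC_\rho|_{D_a})=0$.

(2) Let $\tilde U\to U$ be the unramified cyclic cover defined by $\rho$, and let $\tilde X$ be the preimage of $X$. The restriction of $c$ to $\ker\rho$ is a class $\tilde c\in H^1(\tilde X;\CC)$. Let $Z$ be a connected component of $\Sigma_-$ and $\tilde Z$ its preimage, which is compact. For each irreducible component $E$ of $\tilde Z$, the exact sequence $H_2(\tilde U)\to H_2(\tilde U,\tilde X)\to H_1(\tilde X)$ gives
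$$\sum_{E'}(E\cdot E')\,\tilde c(\mu_{E'})=0,$$
where $E'$ runs over the irreducible components of $\tilde U\setminus\tilde X$. If $E'$ meets $\tilde Z$ without being contained in it, it lies over a curve that meets $D$, and $\tilde c(\mu_{E'})=0$ by (1).

It remains to see that the intersection matrix of $\tilde Z$ is invertible. A compact curve is negative definite if and only if some combination of all its components, with positive coefficients, meets each component negatively. This property passes from $Z$ to $\tilde Z$ by pull-back.
\end{proof}

Since $\cC_0$ meets $D$, part (1) also shows that $b(\rho)=\dim H^1(\PP^2\setminus\cC;\CC_\rho)$ whenever $\rho$ extends across $\cC_0$. This justifies computing Alexander polynomials on $X$.

\begin{theorem}\label{thm:upper}
If $\rho$ has order $p^s$, then $b(\rho)\le\dim R(\rho)-1\le\beta_X(\w)\le\beta_W(\w)$.
\end{theorem}

\begin{proof}
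The localization $O$ of $\ZZ[\xi]$ at the prime $(\xi-1)$ is a discrete valuation ring with residue field $\FF_p$. Let $Z^1$ be the module of cocycles with values in $O$. A finite presentation of $\pi_1(X)$ describes it by a linear system over $O$, so it is free of rank $b(\rho)+1$.

As $\rho\equiv1$ modulo $\xi-1$, the reduction $\bar c$ of $c\in Z^1$ is a homomorphism to $\FF_p$. If $\bar c=0$, then $c/(\xi-1)\in Z^1$. The reductions therefore form a subspace of $H^1(X;\FF_p)$ of dimension $b(\rho)+1$. They satisfy (R2) and (R3) by Lemma~\ref{lem:local}. The loops $\mu$ and $\gamma'$ of Lemma~\ref{lem:tori} commute, so
$$(\rho(\mu)-1)\,c(\gamma')=(\rho(\gamma')-1)\,c(\mu).$$
Dividing by $\xi-1$ and reducing gives $\w(\mu)\bar c(\gamma')=\w(\gamma')\bar c(\mu)$, which is (R1). This proves the first inequality. The others follow from (R1) and \eqref{eq:XW}.
\end{proof}

\begin{remark}
For a purely combinatorial bound, replace (R1) by \eqref{eq:comb} and impose (R2) only on products of meridians. The result lies between $\dim R(\rho)-1$ and $\beta_W(\w)$, and it depends on $s$. For the classical weights, it forces $g$ to take equal values on all components through an ordinary $m$-fold point whenever $p^s\nmid m$. For $m\ge3$, \cite[Proposition 15]{CM} gives this only when $p\nmid m$.
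\end{remark}

\subsection{A vanishing criterion}

\begin{proposition}\label{prop:hodge}
If $D$ is not negative semidefinite, then $b(\rho)=0$. If moreover $\rho$ has prime power order, then $\lambda(\rho)=0$.
\end{proposition}

\begin{proof}
Some $D_a$ supports a divisor $A$ with $A^2>0$. We claim that $\pi_1(V_a)$ maps onto every finite quotient $G$ of $\pi_1(X)$. Let $Y$ be a resolution of the normalization of $S$ in the corresponding cover. The connected components of the preimage of $T_a$ in $Y$ correspond to the cosets of the image of $\pi_1(V_a)$ in $G$. By the projection formula, the part of the pull-back of $A$ in each of them has positive square. These parts are pairwise orthogonal, so the Hodge index theorem allows only one. This proves the claim.

For $g\in R(\rho)$, apply the claim to the image of $(\rho,g)$. By (R2), $g$ vanishes on $\ker\rho$, and so it is a multiple of $\w$. Hence $\lambda(\rho)=0$.

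For arbitrary order, let $O'$ be the ring generated by the values of $\rho$. By Lemma~\ref{lem:local}, $H^1(X;\CC_\rho)$ is spanned by cocycles vanishing on $\pi_1(V_a)$, and these may be taken with values in $O'$. Apply the claim to the action of such a cocycle on $O'/nO'$. It shows that the cocycle is divisible by every $n\ge1$, and hence is zero.
\end{proof}

\section{Pencils and modular inequalities: the converse}\label{sec:lower}

\subsection{The pencil of a character}\label{ss:pencil}
Throughout \S\ref{ss:pencil} we assume that $D$ is negative semidefinite and that $\rho$ is not rigid, so $H^1(U;\ZZ)\neq0$.

\begin{lemma}\label{lem:fibration}
There is a morphism $\phi:S\to\PP^1$ with connected fibers such that $D$ is contained in a union of fibers and contains at least two whole fibers. The character $\rho$ is obstructed if and only if it is non-trivial on a general fiber $\Phi\subset U$.
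\end{lemma}

\begin{proof}
A non-zero $\theta=\sum\theta_i\sigma_i\in H^1(U;\ZZ)$ is the winding number of $\psi=\prod(F_i/F_0^{d_i})^{\theta_i}$. The zero and polar divisors $P,Q$ of $\psi$ on $S$ are supported on $D$ and have no common component. Hence $0\ge P^2=P\cdot Q\ge0$. So they are disjoint and $\psi$ is a morphism. Let $\phi$ be its Stein factorization, whose base is $\PP^1$ because $S$ is rational. Both $P$ and $Q$ consist of whole fibers of $\phi$. An isotropic vector of a semidefinite form lies in its radical, so each component of $D$ is orthogonal to $P$ and lies in a fiber. It follows that every non-zero $\theta$ leads to the same fibration.

If $D_a$ is not a whole fiber, every such $\psi$ is a non-zero finite constant on $D_a$, so $\theta|_{V_a}=0$. If $D_a$ is a whole fiber, take for $T_a$ the preimage of a small disc. Then $T_a\setminus D_a$ is a bundle with fiber $\Phi$ over the punctured disc, and $\pi_1(V_a)$ maps onto its fundamental group. There $\theta$ is a multiple of the winding number in the punctured disc. The multiple is non-zero for some $\theta$, because $D$ contains a second whole fiber. In that case the kernel of $\theta$ is the image of $\pi_1(\Phi)$.
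\end{proof}

Choose a finite set $\Lambda\subset\PP^1$ containing the critical values of $\phi$ and the images of the vertical components of $\Sigma$. With $S^\circ=\phi^{-1}(\PP^1\setminus\Lambda)$ one has an exact sequence
\begin{equation}\label{eq:seq}
\pi_1(\Phi)\to\pi_1(S^\circ)\to\pi_1(\PP^1\setminus\Lambda)\to1.
\end{equation}
Let $\gamma_t$ be a small loop around $t\in\Lambda$. A meridian of a component $E$ of multiplicity $n_E$ in $\phi^*(t)$ maps to a conjugate of $\gamma_t^{n_E}$. If $\rho$ is not obstructed, it is the pull-back of a character $\chi$ of $\PP^1\setminus\Lambda$. In that case we put
\begin{align*}
\Lambda_0&=\{t\in\Lambda:\ \chi(\gamma_t)\neq1\ \text{ or }\ \phi^{-1}(t)\subset\Sigma\},\\
\Lambda_1&=\{t\in\Lambda\setminus\Lambda_0:\ p\mid n_E\text{ for every component }E\text{ of }\phi^*(t)\},
\end{align*}
the second set being defined when $\rho$ has order $p^s$.

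\begin{proposition}\label{prop:pencil}
Let $\rho$ have any finite order. If $\rho$ is obstructed, then $b(\rho)=0$. Otherwise $b(\rho)=|\Lambda_0|-2$.
\end{proposition}

\begin{proof}
Let $X'$ be the complement in $S$ of the vertical components of $\Sigma$. A horizontal component meets $D$ and is not contained in it. By Lemma~\ref{lem:local}(1), the action defined by a cocycle $c$ therefore factors through $\pi_1(X')$, which is a quotient of $\pi_1(S^\circ)$. We may take $\Phi\subset T_a$, where $D_a$ is a whole fiber. The same lemma then shows that $\pi_1(\Phi)$ has a fixed point.

If $\rho$ is obstructed, this fixed point is unique. The image of $\pi_1(\Phi)$ is normal by \eqref{eq:seq}, so the whole group fixes the point and $c$ is a coboundary.

Otherwise $\pi_1(\Phi)$ acts trivially, and $c$ comes from a unique $\chi$-cocycle $c'$ on $\PP^1\setminus\Lambda$. Conversely, $c'$ defines a cocycle on $X'$ if and only if $c'(\gamma_t^{n_E})=0$ for each $t\in\Lambda$ and each component $E\not\subset\Sigma$ of $\phi^*(t)$. For these components $\chi(\gamma_t)^{n_E}=1$. If $\chi(\gamma_t)\neq1$ the condition is automatic, because
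$$c'(\gamma_t^{n})=\frac{\chi(\gamma_t)^n-1}{\chi(\gamma_t)-1}\,c'(\gamma_t).$$
If $\phi^{-1}(t)\subset\Sigma$ the condition is empty. For $t\notin\Lambda_0$ it says that $c'(\gamma_t)=0$. So the cocycles of $X$ are those of the free group $\pi_1(\PP^1\setminus\Lambda_0)$, and they form a space of dimension $|\Lambda_0|-1$.
\end{proof}

\begin{proposition}\label{prop:modular}
If $\rho$ has order $p^s$ and is not obstructed, then $\lambda(\rho)=|\Lambda_0|+|\Lambda_1|-2$ and $|\Lambda_1|\le1$.
\end{proposition}

\begin{proof}
We show that $\phi^*$ identifies $H^1(\PP^1\setminus(\Lambda_0\cup\Lambda_1);\FF_p)$ with $R(\rho)$. Note that $\Sigma_0$ is vertical.

Let $g\in R(\rho)$. By (R2) it vanishes on the meridians of the horizontal components of $\Sigma$, and then on $\pi_1(\Phi)$. So $g=\phi^*g'$ for a unique class $g'$ on $\PP^1\setminus\Lambda$. Let $t\in\Lambda\setminus\Lambda_0$. The fiber over $t$ is disjoint from $D$ and is not contained in $\Sigma$. By Zariski's lemma, those of its components that lie in $\Sigma$ lie in $\Sigma_-$. By (R3), $g$ vanishes on the meridians of all components of this fiber, that is, $n_Eg'(\gamma_t)=0$ for all of them. Hence $g'(\gamma_t)=0$ unless $t\in\Lambda_1$.

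Conversely, let $g'$ be a class on $\PP^1\setminus(\Lambda_0\cup\Lambda_1)$ and put $g=\phi^*g'$. Since $\chi$ has $p$-power order,
\begin{equation}\label{eq:div}
\chi(\gamma_t)\ne1\ \text{ and }\ \chi(\gamma_t)^n=1\quad\Longrightarrow\quad p\mid n.
\end{equation}
Let $E$ be a component of the fiber over $t\in\Lambda_0\cup\Lambda_1$, with $E\not\subset\Sigma$ or $E\subset\Sigma_-$. A fiber contained in $\Sigma$ with $\chi(\gamma_t)=1$ is a connected component of $\Sigma_0$ which is not definite, so it has no such $E$. Thus $\chi(\gamma_t)\neq1$ or $t\in\Lambda_1$, and in both cases $p\mid n_E$. So $g$ extends to $X$ and satisfies (R3).

Next, $D_a$ lies over a point $t$ with $\chi(\gamma_t)\neq1$. A loop in $V_a$ can be moved off that fiber, and it then maps to a power of $\gamma_t$. So \eqref{eq:div} gives (R2). The tori of Lemma~\ref{lem:tori} can be taken inside $X\cap S^\circ$. There $g$ and $\w$ are pulled back from $\PP^1\setminus\Lambda$, whose second cohomology is zero. This gives (R1).

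Finally, suppose that two fibers have the form $pA$ and $pA'$. As $\Pic S$ is torsion free, $A$ and $A'$ are linearly equivalent. In a suitable coordinate $\phi$ is then a $p$-th power, which contradicts the connectedness of its fibers.
\end{proof}

\subsection{The two-sided inequality}
Put $\varepsilon(\rho)=|\Lambda_1|$ in the situation of Proposition~\ref{prop:modular}, and $\varepsilon(\rho)=0$ for the other non-rigid characters. So $\varepsilon(\rho)=1$ exactly when $\rho$ comes from $\phi$ and has trivial monodromy around a fiber that has multiplicity divisible by $p$ and is not contained in $\Sigma$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a reduced plane curve and $\rho$ a character of order $p^s$, with $p$ prime and $s\ge1$.
\begin{enumerate}
\item One has $b(\rho)\le\lambda(\rho)\le\beta_X(\w)\le\beta_W(\w)$.
\item If $\rho$ is not one of the finitely many rigid characters of $\cC$, then $b(\rho)=\lambda(\rho)-\varepsilon(\rho)$. In particular,
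$$\lambda(\rho)-1\le b(\rho)\le\lambda(\rho).$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $D$ is not negative semidefinite, then $b(\rho)=\lambda(\rho)=0$ by Proposition~\ref{prop:hodge}. The remaining non-rigid characters are covered by Propositions~\ref{prop:pencil} and~\ref{prop:modular}. With Lemma~\ref{lem:finite}, this proves (2). An obstructed character is not rigid, so it has $b(\rho)=\lambda(\rho)=0$. For all other characters, (1) is Theorem~\ref{thm:upper}.
\end{proof}

\begin{corollary}
Fix $\cC$. For all but finitely many primes $p$, one has $b(\rho)=\lambda(\rho)$ for every character $\rho$ of $p$-power order.
\end{corollary}

\begin{proof}
Only finitely many pencils $\phi$ occur, since each is determined by $D$. If $\varepsilon(\rho)=1$, then $p$ divides the degree of the members of $\phi$ in $\PP^2$. Exclude these primes and those dividing the order of a rigid character.
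\end{proof}

\section{Applications}\label{sec:app}

In this section the weights are the classical ones, so $\rho(\mu_i)=\xi$ for all $i$. We write $b_N$ for $b(\rho)$ when $\xi$ has order $N$.

\begin{proposition}\label{prop:gap}
For every prime $p$ and every $k\ge3$ there is a curve such that, for all $s\ge1$, the classical characters of order $p^s$ satisfy
$$b(\rho)=\lambda(\rho)=0,\qquad\beta_X(\w)=k,\qquad\beta_W(\w)=pk-1.$$
\end{proposition}

\begin{proof}
Take general binary forms $h_1,\dots,h_k$ of degree $p$ in $y,z$. Let $\cB$ be the curve of degree $p^k$ given by
$$\prod_{\zeta}\Big(x-\sum_j\zeta_jh_j^{1/p}\Big)=0,$$
where $\zeta$ runs over the $k$-tuples of $p$-th roots of unity. Put $t=y/z$ and $u_j=h_j(t,1)^{1/p}$. By Kummer theory, $\CC(t,u_1,\dots,u_k)$ has group $(\ZZ/p)^k$ over $\CC(t)$, and the conjugates of $\sum u_j$ are distinct. So $\cB$ is irreducible with this function field. Let $\cC$ be the union of $\cB$ and the $pk$ lines $L$ of $\{h_1\cdots h_k=0\}$. The lines meet at $[1:0:0]\notin\cB$, and every branch of $\cB$ at a point of a line $L$ meets $L$ with multiplicity $p$.

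Subtracting a multiple of $\w$, we need only consider classes $g=\sum g_L\sigma_L$ with no term in $\cB$. For these, the equations \eqref{eq:comb} reduce to $\sum g_L=0$. Hence $\beta_W(\w)=pk-1$. A solution $g$ is the winding number modulo $p$ of a rational function of $t$. By Lemma~\ref{lem:tori}, $g\cup\w=0$ if and only if this function is a $p$-th power on $\cB$. By Kummer theory this means that it is $\prod h_j(t,1)^{a_j}$ up to $p$-th powers in $\CC(t)$. Hence $\beta_X(\w)=k$.

Let $\eta$ be a primitive $p$-th root of unity. Let $\tau$ be $(\eta,\eta^{-1},1,\dots,1)$ or $(\eta,\eta^{-1},\eta,1,\dots,1)$. We claim that $\cB$ has a node off the lines at which two sheets $\sum u_j$ and $\sum\tau_ju_j$ cross. This condition on the $h_j$ is constructible and stable under small perturbations, so one instance suffices. Choose $(u_j(0))_j$ general in the hyperplane $\sum(1-\tau_j)u_j=0$, and choose the derivatives $u'_j(0)$ general. The two sheets then cross transversally at $t=0$. If a sheet $\zeta\neq(1,\dots,1)$ passes through this point, then $(1-\zeta_j)_j$ is proportional to $(1-\tau_j)_j$. For $p=2$ this gives $\zeta=\tau$. For odd $p$ it gives $(1-\zeta_2)/(1-\zeta_1)=-\eta^{-1}$. Taking absolute values, $\zeta_2=\zeta_1^{\pm1}$, so the ratio is $1$ or $-\zeta_1^{-1}$. Hence $\zeta_1=\eta$ and again $\zeta=\tau$. This proves the claim, which holds equally for all permutations of $\tau$.

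Now let $g\in R(\rho)$ have no term in $\cB$, and let $D_a$ contain $\cB$. The value of $\rho$ on a meridian of $\cB$ generates its image, and $g$ vanishes on this meridian. So (R2) gives $g|_{V_a}=0$. Join the two branches of the node by a path on the normalization of $\cB$. This gives a loop in $D_a$, which we push into $V_a$. Along it $u_j$ is multiplied by $\tau_j$, so $\prod\tau_j^{a_j}=1$. Thus $a_i-a_j=0$ and $a_i-a_j+a_l=0$ in $\FF_p$ for all distinct $i,j,l$, and $g=0$. Hence $\lambda(\rho)=0$, and $b(\rho)=0$ by Theorem~\ref{thm:main}.
\end{proof}

In particular, neither $\beta_X$ nor $\beta_W$ satisfies the analogue of Theorem~\ref{thm:main}(2), whatever constant replaces $1$.

\begin{example}
The improvement is strict for line arrangements too. Yoshinaga's arrangement of $16$ lines \cite{Y} has $\beta_X(\w)=\beta_W(\w)=1$ for $p=2$, see \cite[\S7]{CM}. Ten of its lines contain three quadruple points each, and all $30$ double points are intersections of two of these ten. The sum of their strict transforms has square $10(1-3)+2\cdot30=40$. By Proposition~\ref{prop:hodge}, $\lambda(\rho)=b_N=0$ for $N=2,4,8,16$.
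\end{example}

\begin{example}
The Hesse arrangement of twelve conics \cite[Example 26]{CM} consists of four members of a Halphen pencil of index two. Its singularities are twelve nodes and nine ordinary $8$-fold points. For $N=2,4,8$ the divisor $D$ is the union of the four fibers. The character $\chi$ takes the value $\xi$ around each of them and $\xi^{-4}$ around the double fiber. So $\lambda(\rho)=3$ in all three cases, with $\varepsilon(\rho)=1,1,0$. Hence $b_2=b_4=2$ and $b_8=3$. These are the values quoted in \cite[Remarks 44 and 45]{CM}, where the inequalities give only $2\le b_2,b_4\le3$.
\end{example}

\section{The strict inequality: two examples}\label{sec:strict}

\subsection{The term $\varepsilon$ cannot be predicted}
Let $f=x^2y+y^2z+z^2x$. This smooth cubic passes through the vertices of the triangle $xyz=0$ and is tangent to one side at each. Such triangles are used to construct Zariski tuples in \cite{ABST}. Let $q$ define a general conic through the vertices and $l$ a general line. Consider the pencils
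$$\langle f^3,\ xyz\,q^3\rangle\qquad\text{and}\qquad\langle f^3,\ (xyz)^2\,l^3\rangle.$$
Let $\cC'$, respectively $\cC''$, be the union of the triangle and two general members of the first, respectively the second, pencil. Fix a primitive cube root of unity $\eta$. Let $t_1,t_2\neq1$ be roots of unity of $3$-power order with $t_1t_2=\eta^2$. Let $\rho$ take the value $\eta$ on the meridians of the three lines and $t_1,t_2$ on those of the two members.

\begin{proposition}\label{prop:pair}
The curves $\cC'$ and $\cC''$ have the same combinatorial type. For each of the infinitely many characters $\rho$ above, they have the same linking maps and $\lambda(\rho)=2$. However, $b(\rho)=1$ for $\cC'$ and $b(\rho)=2$ for $\cC''$.
\end{proposition}

\begin{proof}
Blow up the three vertices, the tangent direction of the cubic at each, and the three remaining points where $q=0$, respectively $l=0$, meets the cubic. Call the result $S$. Let $\ell_i$ be the strict transforms of the sides and $e_i$ those of the first exceptional curves over the vertices. They form three disjoint chains of two $(-2)$-curves. Let $\tilde f,\tilde q,\tilde l$ denote the other strict transforms. The divisors
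$$3\tilde f\qquad\text{and}\qquad A'=3\tilde q+\sum_i(\ell_i+2e_i),\quad\text{respectively}\quad A''=3\tilde l+\sum_i(2\ell_i+e_i),$$
belong to $|-3K_S|$. They are disjoint since $K_S^2=0$, so they define a morphism $\phi:S\to\PP^1$. The fibers $A'$ and $A''$ are connected and not multiple, so $\phi$ has connected fibers. A general fiber is smooth of genus one and meets each of the six exceptional $(-1)$-curves transversally in three points. Thus $S$ is the resolution of \S\ref{sec:def}, and the two combinatorial types agree.

Let $\mu_1,\mu_2,\mu_3$ be the meridians of the sides, suitably ordered, and $\nu_1,\nu_2$ those of the two members. Put $\nu=\nu_1+\nu_2$. The meridians of the $e_i$ are $\mu_i+\mu_{i+1}+3\nu$. Those of the $(-1)$-curves and of $\cC_0$ are
$$3\nu,\qquad 2\mu_i+\mu_{i+1}+6\nu,\qquad -\mu_1-\mu_2-\mu_3-9\nu.$$
So $D$ consists of the three chains and two smooth fibers, and $H_1(U)$ is defined by $\mu_1=\mu_2=\mu_3$ and $3\mu_1=3\nu=0$.

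Let $\kappa$ be any character of $H_1(U)$. Define a character $\chi$ of $\PP^1$ minus four points as follows. It takes the values $\kappa(\nu_1),\kappa(\nu_2)$ around the two members, and $\kappa(\mu_1)$ around $A'$, respectively $\kappa(\mu_1)^2$ around $A''$. Its value around $3\tilde f$ is then a cube root of unity, so $\phi^*\chi$ is defined on $X$. It equals $\kappa$, since both agree on the meridians. It follows that the first homology of a general fiber maps to zero in $H_1(U)$. The punctured neighborhood of a chain has homology generated by meridians, and that of a smooth fiber is a product. Hence the linking maps of the two curves agree.

For $\kappa=\rho$, the value of $\chi$ around $3\tilde f$ is $\eta^{-3}=1$ for $\cC'$ and $\eta^{-4}\neq1$ for $\cC''$. So $(|\Lambda_0|,|\Lambda_1|)$ is $(3,1)$ for $\cC'$ and $(4,0)$ for $\cC''$. Propositions~\ref{prop:pencil} and~\ref{prop:modular} finish the proof.
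\end{proof}

Consequently, no function of the combinatorial type, the character and its linking maps equals $b(\rho)$ for all but finitely many characters of every curve. In this sense the error in Theorem~\ref{thm:main}(2) is optimal. The choice $t_1=t_2=\eta$ shows that the classical Alexander polynomials of $\cC'$ and $\cC''$ already differ.

\subsection{Rigid characters must be excluded}

\begin{proposition}
For every prime $p\ge7$ there are a plane curve and a rigid character $\rho$ of order $p$ with $b(\rho)=0$ and $\lambda(\rho)\ge2$.
\end{proposition}

\begin{proof}
Let $Z$ be the product of two Fermat curves of degree $p$. Its function field is obtained from $\CC(t,u)$ by adjoining $p$-th roots of $t,t-1,u,u-1$. Inside the Galois group $\FF_p^4$ take
$$G=\{(a_1,a_2,a_3,a_4): a_1+a_2=a_3+a_4\}.$$
The fixed field of $G$ is $\CC(t,u,z)$ with $z^p=u(u-1)/(t(t-1))$. Putting $v=u/t$ one finds $t=(v-z^p)/(v^2-z^p)$, so this field is $\CC(v,z)$. Let $\cC$ be the branch curve of the resulting $G$-cover of $\PP^2$. We obtain a surjection $\pi_1(X)\to G$.

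Only finitely many points of $Z$ have a non-trivial stabilizer in $G$. Each such stabilizer is generated by a vector $(e,e')$ with $e,e'\in\{(1,0),(0,1),(\frac12,\frac12)\}$. On these vectors the form $3a_1+a_2+2a_3$ takes values in $\{1,\dots,5\}$. So the character $\rho=\xi^{3a_1+a_2+2a_3}$ is injective on every stabilizer.

Let $\bar Y$ be the normalization of $S$ in $\CC(Z)$ and $Y$ its minimal resolution. The singularities of $\bar Y$ are cyclic quotients, and $Z$ contains no rational curve. Hence the birational map $\bar Y\dashrightarrow Z$ is a morphism. It contracts every ramification curve, because the fixed points in $Z$ are isolated. So every inertia group lies in a stabilizer, $D$ is the whole branch divisor of $\bar Y\to S$, and $\rho$ has full support. The birational morphism $S\to Z/G$ contracts $D$, so $D$ is negative definite. It supports no non-zero principal divisor, and hence $H^1(U;\ZZ)=0$. Thus $\rho$ is rigid and not obstructed.

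The image of $\pi_1(V_a)$ in $G$ preserves a connected component of the preimage of $D_a$, and that component maps to a point of $Z$. So the image lies in a stabilizer, where $\rho$ is injective. By Remark~\ref{rem:full}, $\Hom(G,\FF_p)\subset R(\rho)$, and $\lambda(\rho)\ge2$.

Finally, restrict a cocycle $c$ to the kernel of $\pi_1(X)\to G$. By Lemma~\ref{lem:local}, this homomorphism vanishes on the meridians of all curves of $Y$ over $\Sigma$. It therefore defines a class in $H^1(Y;\CC)=H^1(Z;\CC)$ on which $G$ acts by $\rho^{\pm1}$. By the K\"unneth formula, a character occurring in $H^1(Z;\CC)$ is trivial on $(1,-1,0,0)$ or on $(0,0,1,-1)$. But $\rho$ takes the value $\xi^2$ on both, so the class is zero. Then $c$ factors through the finite group $G$ and is a coboundary. Hence $b(\rho)=0$.
\end{proof}

\end{document}
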